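# Digital nets lose the Monte Carlo rate on half-spaces: A spectral analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasi-Monte Carlo rules are widely expected to integrate a function with a jump with error about $N^{-1/2-1/(2s)}$ in dimension $s$. We show that this fails for the simplest jumps, the indicators of half-spaces. Every digital net in a prime base errs by at least $cN^{-C/\log s}$ on some half-space, with $C$ absolute. For linearly scrambled nets in base 2 we find the exponent of the expected worst-case error: it is $(\log(\pi/2)+o(1))/\log s$ as $s\to\infty$. Nested scrambling has the same variance for every integrand, yet its exponent is $1/2+1/(2s)$. Without scrambling, one fixed integrand suffices. In prime dimension, the Faure sequence integrates $\mathbb 1\{x_1+\dots+x_s\le\theta\}$ at the exact rate $N^{-1/s}$ for almost every $\theta\in(0,s)$, and the exponent of the Sobol' sequence on a fixed half-space can be $O((\log s)^2/s)$. We also find the sharp exponent of the unscrambled Sobol' sequence under Owen's boundary growth condition.

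**Keywords.** Quasi-Monte Carlo; Digital net; Linear scrambling; Sobol' sequence; Half-space discrepancy; Walsh–Fourier transform.

## 1. Introduction

A function that jumps across a slanted hyperplane has infinite Hardy–Krause variation, so the Koksma–Hlawka inequality does not bound its quasi-Monte Carlo (QMC) error. Counting the cells that meet the hyperplane gives $\mathcal O(N^{-1/s})$. Press and Teukolsky [20] and Morokoff and Caflisch [12] argued that the errors of these cells cancel like independent variables. This predicts the rate $N^{-1/2-1/(2s)}$, which beats Monte Carlo in every dimension. It is also the best worst-case error over half-spaces that a point set can have [1, 10].

He and Wang [8] proved the predicted rate for the root mean square error of scrambled nets on indicator functions. Liu [9] used Fourier and Walsh–Fourier analysis to treat jumps combined with Owen's boundary growth condition [16]. These results concern the variance for one integrand. They say nothing about deterministic points. Nor can they distinguish Owen's nested scrambling [15] from Matoušek's linear scrambling [11], a recommended default [17], because the two have equal variance.

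In this work, we show that the prediction fails for digital nets, both uniformly over half-spaces and, for the classical sequences, on fixed half-spaces. The table gives the worst-case error over half-spaces, in expectation for random points.

| Points | Error | Reference |
|---|---|---|
| Monte Carlo | $N^{-1/2}$ | classical |
| Nested scrambling | $\lesssim N^{-1/2-1/(2s)+\epsilon}$ | Proposition 2 |
| Every digital net | $\gtrsim N^{-C/\log s}$ | Theorem 1 |
| Linear scrambling, $s\to\infty$ | $N^{-(\log(\pi/2)+o(1))/\log s}$ | Theorem 2 |
| Faure sequence | $\asymp N^{-1/s}$ infinitely often | Theorem 3 |

The closest earlier result is the lower bound $N^{-1/s}$ for lattice rules, due to Pillichshammer and Sonnleitner [19] and, in rank 1, implicit in work of Larcher cited there. It rests on the empty slabs between lattice planes. Digital nets have no such planes in general, and we know of no earlier bound for all of them beyond the universal one in [1]. We show that their error is governed by the Hamming weight of the dual net, a quantity that Chen and Skriganov [2] used for the $L^2$ discrepancy of boxes. Pan and Owen [18] found that linear scrambling produces rare large errors for a fixed integrand. Theorem 1 shows that every realization produces a large error for some half-space.

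Section 2 fixes the notation. Section 3 treats the worst case over half-spaces, and Section 4 treats fixed discontinuous or unbounded integrands. Examples and conclusions follow in Sections 5 and 6.

## 2. Background

### 2.1. Notations

- $s\ge2$ is the dimension, $b$ is a prime, $\log$ is the natural logarithm, and $\mathrm e(u)=\exp(2\pi\mathrm iu)$.
- $I(f)$ is the integral over $[0,1]^s$, and $I_N(f)$ is the average over the $N$ quadrature points.
- $D_N=\sup_H|I_N(\mathbb 1_H)-I(\mathbb 1_H)|$, over half-spaces $H=\{\boldsymbol\nu\cdot\boldsymbol x\le\theta\}$. We normalize $\|\boldsymbol\nu\|_\infty=1$, so that $\boldsymbol\nu\cdot\boldsymbol x$ has density at most 1 for uniform $\boldsymbol x$.
- $V$ is the space of finitely supported sequences $v=(v_1,v_2,\dots)$ over $\mathbb F_b$. The position of the last nonzero entry is $\mu(v)$, with $\mu(0)=0$, and $V_\ell=\{v:\mu(v)\le\ell\}$.
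- For $\boldsymbol w\in V^s$, $|\boldsymbol w|$ is the number of nonzero entries. Also $\mathrm{wal}_{\boldsymbol w}(\boldsymbol x)=\mathrm e(\sum_{j,i}w_{ji}x_{ji}/b)$, where $x_{ji}$ is the $i$-th digit of $x_j$.
- $\phi(x)=\min(x,1-x)$.
- $\lesssim$ hides a constant that may depend on $s$, $b$, the quality parameter $t$ and other fixed parameters, but not on $N$. An *absolute* constant depends on none of these.

For $\boldsymbol k\in\mathbb Z^s\setminus\{0\}$, the variable $\boldsymbol k\cdot\boldsymbol x$ ranges over an interval of length $\|\boldsymbol k\|_1$. Integration by parts against the difference of its empirical and true distribution functions gives
$$|I_N(\mathrm e(\boldsymbol k\cdot\boldsymbol x))|\le2\pi\|\boldsymbol k\|_1D_N.\tag{1}$$

### 2.2. Digital nets and scrambling

Let $C_1,\dots,C_s$ be arbitrary matrices over $\mathbb F_b$ with $m$ columns and infinitely many rows, and let $\sigma_1,\dots,\sigma_s$ be digit sequences. The *digital net* with shift $\boldsymbol\sigma$ has $N=b^m$ points, indexed by $n\in\mathbb F_b^m$. The $j$-th coordinate of point $n$ has digits $C_jn+\sigma_j$. The *dual net* is
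$$\mathcal D=\Big\{\boldsymbol w\in V^s:\sum_jC_j^{\mathsf T}w_j=0\Big\}.$$
For $\boldsymbol w\in\mathcal D$, the function $\mathrm{wal}_{\boldsymbol w}$, evaluated on these digits, is constant on the net.

We have a digital $(t,m,s)$-net if $\sum_j\mu(w_j)>m-t$ for all nonzero $\boldsymbol w\in\mathcal D$. Cell counting then gives $D_N\lesssim N^{-1/s}$. Splitting into nets gives the same bound for the first $N$ points of a $(t,s)$-sequence. See [3] for background.

We use scrambling only in base 2. *Linear scrambling* replaces $C_j$ by $M_jC_j$ and takes $\boldsymbol\sigma$ uniform. Here $M_j$ is lower triangular, with unit diagonal and independent uniform entries below it. *Nested scrambling* adds to $x_{ji}$ an independent uniform bit indexed by $(j,x_{j1},\dots,x_{j,i-1})$. Both preserve the $(t,m,s)$-net property.

### 2.3. Sobol' and Faure sequences

Identify $n=\sum n_rb^r$ with $\sum n_rX^r\in\mathbb F_b[X]$. For a Laurent series $g$ in $X^{-1}$, let $\langle n,g\rangle$ be the coefficient of $X^{-1}$ in $ng$. Take distinct monic irreducible polynomials $p_j$ of degree $e_j$, and monic $y_{j,i}$ of degree $e_j-i$ for $1\le i\le e_j$. Define digit $(k-1)e_j+i$ of the $j$-th coordinate of $\boldsymbol x_n$ to be
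$$\langle n,\;y_{j,i}/p_j^k\rangle,\qquad k\ge1.\tag{2}$$
The series that define the first $ke_j$ digits form a basis of the proper fractions with denominator $p_j^k$.

The Faure sequence is the case $b\ge s$, $p_j=X-(j-1)$. The Sobol' sequence is the case $b=2$, $p_1=X$, with $p_2=X+1,p_3,\dots$ the primitive polynomials in order of degree. Its initial direction numbers determine the $y_{j,i}$ [3, 21]. Our results hold for all direction numbers.

### 2.4. Owen's boundary growth condition

**Assumption 1** (Owen [16]). For some $0<A<1$ and every $\mathfrak u\subseteq\{1,\dots,s\}$, the mixed derivative $\partial^{\mathfrak u}f$ is continuous on $(0,1)^s$ and
$$|\partial^{\mathfrak u}f(\boldsymbol x)|\lesssim\prod_j\phi(x_j)^{-A-\mathbb 1_{j\in\mathfrak u}}.$$

For $A<1/2$, scrambled Sobol' points have root mean square error $\mathcal O(N^{-1+A+\epsilon})$; see [9].

## 3. Spectral analysis of digital nets on half-spaces

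A Walsh function with few active digits correlates strongly with a plane wave, and by (1) half-spaces detect plane waves. We use this first for arbitrary nets and then for the randomized ones.

### 3.1. Arbitrary digital nets

For real $\alpha$, put $g_\alpha(u)=\mathrm e(-\alpha\{u\})\sin^2(\pi u)$, where $\{u\}$ is the fractional part. Three integrations by parts bound its Fourier coefficients, with $C$ absolute:
$$|\widehat g_\alpha(h)|\le C(1+|h+\alpha|)^{-3}.\tag{3}$$

**Lemma 1.** *There is an absolute constant $\kappa>1$ such that every nonzero $\boldsymbol w\in\mathcal D\cap V_\ell^s$ gives $D_N\gtrsim b^{-\ell}\kappa^{-|\boldsymbol w|}$. For $b=2$, one may take $\kappa=2$.*

*Proof.* Let $L\ge0$ be maximal such that the first $L$ rows of each $C_j$ are linearly independent. Some coordinate then misses a digit string of length $L+1$, so $D_N\ge b^{-L-1}/2$. We may therefore assume $L\ge\ell$.

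Choose a point of the net at random and replace its digits beyond position $L$ by independent uniform digits. Call the result $\boldsymbol Y$. Each $Y_j$ is uniform on $[0,1]$, and $\mathrm{wal}_{\boldsymbol w}(\boldsymbol Y)$ is almost surely constant. The replacement moves each coordinate by at most $b^{-L}\le2bD_N$. By (1),
$$|\mathbb E\,\mathrm e(\boldsymbol k\cdot\boldsymbol Y)|\lesssim\|\boldsymbol k\|_1D_N,\qquad\boldsymbol k\in\mathbb Z^s\setminus\{0\}.\tag{4}$$
Regard $w_{ji}$ as an integer in $[0,b)$. With products over the $(j,i)$ for which $w_{ji}\ne0$, define
$$T(\boldsymbol x)=\prod\mathrm e(w_{ji}b^{i-1}x_j)\,g_{w_{ji}/b}(b^ix_j)=\mathrm{wal}_{\boldsymbol w}(\boldsymbol x)\prod\sin^2(\pi b^ix_j).$$
The phase of $T(\boldsymbol Y)$ is constant, and $\int_0^1\log\sin^2(\pi u)\,du=-\log4$. Jensen's inequality needs only the uniform marginals, and gives
$$|\mathbb ET(\boldsymbol Y)|=\mathbb E|T(\boldsymbol Y)|\ge4^{-|\boldsymbol w|}.$$

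Now expand each factor $g$ in its Fourier series. The resulting frequencies are $k_j=\sum_i(w_{ji}+bh_{ji})b^{i-1}$, summed over the same indices. If $i$ is the first index with $w_{ji}\neq0$, then $b^i\nmid k_j$, so $\boldsymbol k\ne0$. Also $\|\boldsymbol k\|_1\le2sb^\ell\prod(1+|h_{ji}|)$. By (3) and (4),
$$|\mathbb ET(\boldsymbol Y)|\lesssim b^\ell G^{|\boldsymbol w|}D_N$$
with $G\ge1$ absolute. This proves the claim with $\kappa=4G$.

For $b=2$, use $T=\prod\sin(2^i\pi x_j)$ instead. Its sign is $\mathrm{wal}_{\boldsymbol w}$, so $|\mathbb ET(\boldsymbol Y)|\ge2^{-|\boldsymbol w|}$. Its Fourier coefficients have absolute sum 1, and its frequencies satisfy $0<\|\boldsymbol k\|_1\le s2^\ell$. ∎

**Theorem 1.** *There is an absolute constant $C$ such that every digital net, in every prime base and with every shift, satisfies*
$$D_N\ge c_{s,b}\,N^{-C/\log s},\qquad c_{s,b}>0.$$
*In base 2, the exponent can be taken to be $3/\log_2s$, and also $(2+o(1))/\log_2s$ as $s\to\infty$.*

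*Proof.* We use the Hamming bound from coding theory. For $2\le u\le s$, put
$$h=\Big\lfloor\frac{\log N}{\log(u(b-1))}\Big\rfloor+1\le m+1,\qquad\ell=\lceil uh/s\rceil.$$
The number of vectors of weight $h$ in $V_\ell^s$ is $\binom{s\ell}h(b-1)^h\ge(u(b-1))^h>N$. Two of them have the same image under $\boldsymbol w\mapsto\sum_jC_j^{\mathsf T}w_j$. Their difference is a nonzero dual vector of weight at most $2h$.

Lemma 1 gives $D_N\gtrsim N^{-u/s-2\log\kappa/\log u}$, and we take $u=\max(2,\sqrt s)$. In base 2 it gives the exponent $(2+u/s)/\log_2u$, and we take $u=s$ or $u=s/\log s$. ∎

**Remark 1 (Kinks).** Suppose that all functions $(\boldsymbol\nu\cdot\boldsymbol x-\theta)_+$ are integrated with error at most $\delta^2$. Enclosing $\mathbb 1_H$ between two ramps of width $\delta$ gives $D_N\lesssim\delta$. Hence Theorem 1 also holds for these continuous integrands, with $2C$ in place of $C$.

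The same test functions apply to the Halton sequence. The proof is in Appendix A.

**Proposition 1.** *The Halton sequence in the first $s$ prime bases satisfies $D_N\gtrsim N^{-C/\log s}$ for infinitely many $N$, with $C$ absolute.*

### 3.2. Random digital shift

For the rest of Section 3, let $b=2$. For $\xi\in\mathbb R$ and $v\in V_L$, averaging one digit at a time gives the classical product formula (compare Gelfond [5])
$$\Big|2^{-L}\sum_{x\in\{0,1\}^L}\mathrm e\Big(\xi\sum_ix_i2^{-i}\Big)(-1)^{\sum_iv_ix_i}\Big|=\prod_{i=1}^L|\cos\pi(\xi2^{-i}-v_i/2)|.\tag{5}$$
As $L\to\infty$, the left side tends to $|\int_0^1\mathrm e(\xi x)\mathrm{wal}_v(x)\,dx|$.

**Lemma 2.** *Fix the generating matrices and let $\boldsymbol\sigma$ be uniform. Every nonzero $\boldsymbol w\in\mathcal D\cap V_\ell^s$ gives*
$$\mathbb ED_N\gtrsim2^{-\ell}\max\{(2/\pi)^{|\boldsymbol w|},\,2^{-2s\ell/9}\}.$$

*Proof.* Since $\boldsymbol w$ is dual,
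$$\mathbb E[I_N(\mathrm e(\boldsymbol k\cdot\boldsymbol x))\,\mathrm{wal}_{\boldsymbol w}(\boldsymbol\sigma)]=I(\mathrm e(\boldsymbol k\cdot\boldsymbol x)\mathrm{wal}_{\boldsymbol w}).$$
The right side vanishes at $\boldsymbol k=0$. By (1), it suffices to find a large Fourier coefficient of each $\mathrm{wal}_v$, $v\in V_\ell$, at a frequency $|k|\le2^\ell$.

Put $\theta_0=0$ and $v_0=0$. Among the two solutions of $2\theta_i=\theta_{i-1}$ in $\mathbb R/\mathbb Z$, choose one closest to $v_i/2$, and let $d_i\le1/4$ be its distance from $v_i/2$. Then $d_0=0$ and
$$d_{i+1}=\begin{cases}d_i/2,&v_i=0,\\1/4-d_i/2,&v_i=1.\end{cases}$$
From $i=\ell+1$ on, the small representative of $\theta_i$ is halved at each step. Thus $\theta_i=k2^{-i}$ for all $i$, with an integer $|k|\le2^{\ell-1}$. By (5), the coefficient at $k$ has modulus $\prod_i\cos\pi d_i$.

The factors after a nonzero digit, up to and including the next one, have product at least $\prod_{h\ge2}\cos(\pi2^{-h})=2/\pi$. This gives the first bound.

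For the second bound, both cases of the recursion satisfy
$$d_{i+1}+d_i/2\le1/4,\qquad d_{i+1}^2-d_{i+1}/4=d_i^2/4-d_i/8.$$
Summing the inequality over $i<\ell$ and adding the geometric tail gives $\sum d_i\le\ell/6+1$. Summing the identity gives $\sum d_i^2=\frac16\sum d_i$. Since $\cos\pi d\ge2^{-8d^2}$ on $[0,1/4]$, the coefficient is at least $2^{-2\ell/9-4/3}$. ∎

For $\ell=\lfloor m/s\rfloor+1$, the space $V_\ell^s$ has dimension greater than $m$, so it contains a nonzero dual vector. The loss therefore begins in low dimension.

**Corollary 1.** *Every digital net in base 2 with a uniform shift, and hence every linearly scrambled net, satisfies $\mathbb ED_N\gtrsim N^{-2/9-1/s}$. This is slower than $N^{-1/2-1/(2s)}$ for all $s\ge2$, and slower than $N^{-1/2}$ for all $s\ge4$.*

### 3.3. Linear scrambling

Consider a linearly scrambled digital $(t,m,s)$-net. Its dual net $\mathcal D$ is the kernel of the random map
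$$S\boldsymbol w=\sum_jC_j^{\mathsf T}M_j^{\mathsf T}w_j.$$
The vector $M_j^{\mathsf T}v$ is row $\mu(v)$ of $M_j$ plus a combination of earlier rows. This gives the following fact.

> (★) If $v^1,\dots,v^d$ are nonzero and the $\mu(v^i)$ are distinct, then the $M_j^{\mathsf T}v^i$ are independent and uniform on the sets $\{v:\mu(v)=\mu(v^i)\}$.

The upper bound must hold for a power of $N$ many plane waves at once, so a variance estimate is not enough. The next two lemmas give failure probabilities below any power of $N$.

**Lemma 3.** *For $\boldsymbol w\ne0$, $\mathbb P(\boldsymbol w\in\mathcal D)\le2^{t+s}/N$. Let $\Lambda\subset V^s$ have at most $N^{1/4}$ elements, and let $r\in\mathbb N$. Outside an event of probability $\lesssim N^{-r/2}$, every fibre of $S$ contains at most $2^{sr}(m+1)^s$ elements of $\Lambda$.*

*Proof.* Given finite subspaces $W_j\subset V$, choose $v_j\in w_j+W_j$ with $\mu(v_j)$ minimal. Call $\boldsymbol w$ *fresh* if $\sum_j\mu(v_j)>m-t$. If $v_j\ne0$, minimality implies that no element of $W_j$ has the same value of $\mu$.

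Condition on the restrictions of the $M_j^{\mathsf T}$ to the $W_j$. By (★), $S\boldsymbol w$ is then uniform on a coset of $\sum_{j:v_j\ne0}C_j^{\mathsf T}V_{\mu(v_j)-1}$. For fresh $\boldsymbol w$, the net property shows that this space has dimension at least $m-t-s$. So $S\boldsymbol w=0$ has conditional probability at most $2^{t+s}/N$. When all $W_j=0$, every nonzero dual vector is fresh, and the first claim follows.

Call a sequence of vectors fresh if each term is fresh relative to the coordinatewise spans of the earlier terms. The probability that $(\Lambda-\Lambda)\cap\mathcal D$ contains a fresh sequence of length $r$ is at most $(2^{t+s}N^{-1/2})^r$.

Outside this event, take a maximal fresh sequence in that set, with spans $W_j$. Every element of the set is then $\boldsymbol y+\boldsymbol v$, with $\boldsymbol y\in\prod_jW_j$ and $\sum_j\mu(v_j)\le m-t$. Two elements with the same $\boldsymbol y$ and the same $(\mu(v_j))_j$ coincide, by the net property applied to their difference. Hence the set has at most $2^{sr}(m+1)^s$ elements, which bounds every fibre. ∎

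**Lemma 4.** *Let $J\subseteq\{1,\dots,s\}$. Let $f$ depend on the first $m$ digits of the coordinates in $J$, with $|f|\le1$ and Walsh coefficients $\bar f(\boldsymbol w)$. Let $g:V_m^J\to\mathbb C$ be fixed, with $|g|\le1$. For $r\in\mathbb N$,*
$$\mathbb E\Big|\sum_{\boldsymbol w\in V_m^J}\bar f(\boldsymbol w)\,g\big((M_j^{\mathsf T}w_j)_{j\in J}\big)\Big|^{2r}\le(2m+2)^{s4^r}.$$

*Proof.* We sort tuples by their linear type, as is done for random linear codes [13]. Let $F$ be the tensor product of $r$ copies of $f$ and $r$ copies of its complex conjugate. Walsh functions in base 2 are real, so the moment equals
$$\sum\bar F(\boldsymbol w^1,\dots,\boldsymbol w^{2r})\,\Phi(\boldsymbol w^1,\dots,\boldsymbol w^{2r}).$$
Here $\Phi$ is an expected product of values of $g$ and their conjugates, so $|\Phi|\le1$.

The *type* of a tuple is the function $(j,a)\mapsto\mu(\sum_ia_iw_j^i)$ on $J\times\mathbb F_2^{2r}$. There are at most $(m+1)^{s4^r}$ types. In each coordinate, the type determines all linear relations among the $w_j^i$. Choosing one $a$ for each nonzero value of the type gives a basis of their span to which (★) applies. Hence $\Phi$ depends only on the type.

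Write $\mathbb 1_{\mu=k}=\mathbb 1_{\mu\le k}-\mathbb 1_{\mu\le k-1}$. The indicator of a type becomes a signed sum of at most $2^{s4^r}$ indicators of subgroups. The sum of $\bar F$ over a subgroup is the mean of $F$ over its annihilator, so it has modulus at most 1. ∎

We next study the Walsh spectrum of a plane wave. Let $c_\xi(v)$, $v\in V_m$, be the Walsh coefficients of $x\mapsto\mathrm e(\xi\sum_{i\le m}x_i2^{-i})$. Their moduli are given by (5) with $L=m$. Let $n(\xi)$ count the $i\in\{1,\dots,m\}$ with $\mathrm{dist}(\xi2^{-i},\frac12\mathbb Z)>1/8$.

**Lemma 5.** *We have*
$$\max_v|c_\xi(v)|\le\cos(\pi/8)^{n(\xi)},\qquad\sum_v|c_\xi(v)|^{1/2}\le\exp(4n(\xi)+4).$$
*If $K\ge1$ and $|\xi|\le K$, then $n(\xi)\le\log_2K+3$.*

*Proof.* Put $d_i=\mathrm{dist}(\xi2^{-i},\frac12\mathbb Z)\le1/4$ for $i\ge0$. The two possible factors at position $i$ in (5) are $\cos\pi d_i$ and $\sin\pi d_i$, which gives the first bound. If $d_i\le1/8$, then $d_i=d_{i-1}/2$. Summing geometric series yields $\sum_{i=1}^m\sqrt{d_i}\le2n(\xi)+2$. The second bound follows because $\sum_v|c_\xi(v)|^{1/2}\le\prod_i(1+\sqrt{\pi d_i})$. Finally, $d_i>1/8$ requires $2^i<8|\xi|$. ∎

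**Lemma 6.** *For each $\beta\in(2/\pi,1)$ there is $R\in\mathbb N$ such that, for all $m$ and all $p>0$,*
$$\sum_{v\in V_m}\sup_{\xi\in\mathbb R}|c_\xi(v)|^p\le\beta^{-2p}(1+4^R\beta^p)^m.$$

*Proof.* We claim that for large $R$, any $2R+1$ consecutive factors of (5) centred at a nonzero digit have product at most $\beta$.

Suppose not. Compactness gives two-sided sequences $\theta_i\in\mathbb R/\mathbb Z$ and $v_i\in\{0,1\}$ with
$$\theta_{i-1}=2\theta_i,\qquad v_0=1,\qquad\prod_{i\in\mathbb Z}|\cos\pi(\theta_i-v_i/2)|\ge\beta.$$
Then $\theta_i-v_i/2\to0$ as $|i|\to\infty$. Doubling shows that $\theta_i\to0$, so only finitely many $v_i$ are nonzero. Doubling also doubles small distances from 0. Therefore $\theta_i=0$ for all very negative $i$, while for large $i$ the small representative of $\theta_i$ is halved at each step.

After a shift of indices, the product thus equals $|\int_0^1\mathrm e(kx)\mathrm{wal}_v(x)\,dx|$ with $k\in\mathbb Z$ and $v\ne0$. This is zero if $k=0$. Otherwise it is at most $\max_\alpha\int_0^1|\cos(2\pi kx+\alpha)|\,dx=2/\pi$, because $\mathrm{wal}_v=\pm1$. This contradiction proves the claim.

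Given $v\in V_m$, cover its nonzero digits greedily from the left by $h$ disjoint intervals of $2R+1$ positions, each starting at a nonzero digit. The windows of radius $R$ about the starting points are disjoint, and all but at most two lie in $[1,m]$. Hence $\sup_\xi|c_\xi(v)|\le\beta^{h-2}$. At most $\binom mh4^{Rh}$ vectors have a given $h$. Summing over $h$ proves the lemma. ∎

**Theorem 2.** *Let $\gamma_s=\log(\pi/2)/\log s$. For every $\epsilon>0$ there is $s_0$ such that, for all $s\ge s_0$ and $t\ge0$, every linearly scrambled digital $(t,m,s)$-net in base 2 satisfies*
$$N^{-(1+\epsilon)\gamma_s}\lesssim\mathbb ED_N\lesssim N^{-(1-\epsilon)\gamma_s}.$$
*The implied constants depend only on $s$, $t$ and $\epsilon$.*

*Proof.* Fix a small $\delta>0$, then take $s$ large, and then $m$ large. Bounded $m$ is covered by $1/(2N)\le D_N\le1$.

*Lower bound.* The spaces $U_\ell=\sum_jC_j^{\mathsf T}V_\ell$ increase with $\ell$ and have codimension at most $t$ once $\ell\ge m/s$. So some $\ell=m/(\log s)^2+\mathcal O(t+1)$ has $U_\ell=U_{\ell-1}$. Put $h=\lceil(1+\delta)m/(s\log_2s)\rceil$. Let $\mathcal W$ consist of the $\boldsymbol w$ for which every $w_j$ has $\mu(w_j)=\ell$ and weight $h+1$. Since $(\ell-1)/h\ge s^{1/(1+\delta)}$,
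$$\#\mathcal W=\binom{\ell-1}h^s\ge s^{sh/(1+\delta)}\ge N.$$

For $\boldsymbol w\in\mathcal W$, the vector $S\boldsymbol w$ is uniform on $U_\ell$, so it vanishes with probability $\pi_0\ge1/N$. For distinct $\boldsymbol w,\boldsymbol w'\in\mathcal W$, we have $\mu(w_j-w'_j)<\ell$ for all $j$. By (★), $S\boldsymbol w$ and $S(\boldsymbol w-\boldsymbol w')$ are independent. By Lemma 3, both vectors are dual with probability at most $2^{t+s}\pi_0^2$. The second moment inequality gives
$$\mathbb P(\mathcal W\cap\mathcal D\ne\varnothing)\ge(1+2^{t+s})^{-1}.$$
Lemma 2, applied conditionally on the matrices, now yields
$$\mathbb ED_N\gtrsim2^{-\ell}(2/\pi)^{s(h+1)}\gtrsim N^{-(1+\delta)\gamma_s-1/(\log s)^2}.$$

*Upper bound, step 1: single dual vectors.* Put $\beta=2/\pi+\delta$, define $p$ by $\beta^p=s^{-1-\delta}$, and set $\gamma=(1-2\delta)/p$. For large $s$ we have $\gamma<\delta$. Write $c_{\boldsymbol\xi}(\boldsymbol w)=\prod_jc_{\xi_j}(w_j)$. Lemma 6 gives
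$$\sum_{\boldsymbol w\in V_m^s}\sup_{\boldsymbol\xi}|c_{\boldsymbol\xi}(\boldsymbol w)|^p\lesssim\exp(4^Rs^{-\delta}m)\le N^\delta.$$
So the supremum exceeds $N^{-\gamma}$ for $\lesssim N^{1-\delta}$ vectors. By Lemma 3, outside an event of probability $\lesssim N^{-\delta}$,
$$\sup_{\boldsymbol\xi}|c_{\boldsymbol\xi}(\boldsymbol w)|\le N^{-\gamma}\quad\text{for all nonzero }\boldsymbol w\in\mathcal D\cap V_m^s.\tag{6}$$

*Step 2: reduction to plane waves.* Put $K=N^\gamma$ and $E(\boldsymbol\xi)=(I_N-I)(\mathrm e(\boldsymbol\xi\cdot\boldsymbol x))$. The density of $\boldsymbol\nu\cdot\boldsymbol x$ is at most 1, so Esseen's smoothing inequality [4, XVI.3] gives
$$D_N\lesssim\frac1K+\sup_{\boldsymbol\nu}\int_0^K|E(\lambda\boldsymbol\nu)|\frac{d\lambda}\lambda\lesssim\frac1K+m\sup_{\|\boldsymbol\xi\|_\infty\le K}|E(\boldsymbol\xi)|.$$
Here we used $|E(\lambda\boldsymbol\nu)|\lesssim\lambda$ for $\lambda\le1/K$. We restrict $\boldsymbol\xi$ to a grid of spacing $1/N$, which has $\lesssim N^{2s}$ points, and truncate $\boldsymbol x$ to $m$ digits. Up to an error $\mathcal O(K/N)$, this replaces $E(\boldsymbol\xi)$ by
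$$\widetilde E(\boldsymbol\xi)=\sum_{0\ne\boldsymbol w\in\mathcal D\cap V_m^s}c_{\boldsymbol\xi}(\boldsymbol w)\,\mathrm{wal}_{\boldsymbol w}(\boldsymbol\sigma).$$

*Step 3: a group of coordinates with a sparse spectrum.* Condition on $\boldsymbol\sigma$ and fix a grid point $\boldsymbol\xi$. Define $n_*$ by $\cos(\pi/8)^{n_*}=N^{-\gamma}$. There are two cases.

- (a) If $\sum_jn(\xi_j)\le n_*$, let $J=\{1,\dots,s\}$.
- (b) Otherwise, let $J$ be a minimal set with $\sum_{j\in J}n(\xi_j)>n_*$.

Let $c_J=\bigotimes_{j\in J}c_{\xi_j}$. In both cases $\sum_{j\in J}n(\xi_j)\le n_*+\log_2K+3$. Lemma 5 gives $\sum|c_J|^{1/2}\lesssim N^{C_0\gamma}$, with $C_0$ absolute. For
$$\Lambda=\{\boldsymbol w\in V_m^J:|c_J(\boldsymbol w)|\ge N^{-2(C_0+1)\gamma}\},$$
it follows that
$$\#\Lambda\lesssim N^{(2C_0+1)\gamma},\qquad\sum_{\boldsymbol w\notin\Lambda}|c_J(\boldsymbol w)|\lesssim N^{-\gamma}.\tag{7}$$
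For large $s$ we have $(2C_0+1)\gamma<1/4$. By Lemma 3, outside an event of probability $\lesssim N^{-2s-1}$, each fibre of $S$ contains $\lesssim m^s$ elements of $\Lambda$. In case (a), (6) and (7) then give $|\widetilde E(\boldsymbol\xi)|\lesssim m^sN^{-\gamma}$.

*Step 4: the remaining coordinates.* In case (b), Lemma 5 gives $\max|c_J|\le N^{-\gamma}$. Together with the fibre bound and (7), this shows that
$$G(y)=\sum_{\boldsymbol w\in V_m^J,\ S\boldsymbol w=y}c_J(\boldsymbol w)\,\mathrm{wal}_{\boldsymbol w}(\boldsymbol\sigma)$$
satisfies $\max_y|G(y)|\lesssim m^sN^{-\gamma}$. Also $|c_{\boldsymbol\xi}(0)|\le N^{-\gamma}$, and
$$\widetilde E(\boldsymbol\xi)+c_{\boldsymbol\xi}(0)=\sum_{\boldsymbol w\in V_m^{J^c}}c_{J^c}(\boldsymbol w)\,\mathrm{wal}_{\boldsymbol w}(\boldsymbol\sigma)\,G(S\boldsymbol w).$$
The numbers $c_{J^c}(\boldsymbol w)\mathrm{wal}_{\boldsymbol w}(\boldsymbol\sigma)$ are the Walsh coefficients of a function of modulus 1. Condition on $(M_j)_{j\in J}$, which fixes $G$, and apply Lemma 4 to the coordinates in $J^c$. For any $\eta>0$, Markov's inequality with large $r$ bounds the sum by $N^\eta\max|G|$, outside an event of probability $\lesssim N^{-2s-1}$.

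A union bound over the grid gives $D_N\lesssim m^{s+1}N^{-\gamma+\eta}$ outside an event of probability $\lesssim N^{-\delta}$. Since $D_N\le1$, the same bound holds for $\mathbb ED_N$. The ratio $\gamma/\gamma_s$ depends only on $\delta$ and tends to 1 as $\delta\to0$. Taking $\delta$ and then $\eta$ small completes the proof. ∎

### 3.4. Nested scrambling

For comparison, nested scrambling attains the predicted exponent uniformly over half-spaces. This follows from the variance computation and hypercontractivity, as shown in Appendix B.

**Proposition 2.** *A nested scrambled $(t,m,s)$-net in base 2 satisfies $\mathbb ED_N\lesssim N^{-1/2-1/(2s)+\epsilon}$ for every $\epsilon>0$.*

## 4. Fixed integrands with discontinuities or boundary singularities

The bad half-space in Section 3 may change with $N$. We now consider the unscrambled sequences (2) and keep the integrand fixed. Both arguments use the Frobenius identity $g(X)^q=g(X^q)$ for powers $q$ of $b$. In two dimensions, the same self-similarity underlies Goda's proof that Sobol' points are not quasi-uniform [6].

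### 4.1. Interior discontinuities

Suppose that $M\ge2$ of the polynomials $p_j$ have the same degree $e$, and put $R=e+M-1$. For these polynomials, write $1/p_j=\sum_{i\ge e}a_{ji}X^{-i}$. The $M$ vectors $(a_{ji})_{e\le i<R}\in\mathbb F_b^{M-1}$ are nonzero and linearly dependent. Choose a minimal dependent set $J$, so that $|J|\ge2$. Let $c_j\in\{1,\dots,b-1\}$, $j\in J$, be the coefficients of its linear relation.

**Lemma 7.** *Fix $L\in\mathbb N$. Let $q$ be a sufficiently large power of $b$, and let $N=b^{Rq-1}$. Consider the digits $x_{ji}$ with $j\in J$ and $i\in[1,eL]\cup[eq,e(q+L)]$. Over the points $0\le n<N$, they are uniformly distributed subject to the single relation*
$$\sum_{j\in J}c_jx_{j,eq}=0\quad\text{in }\mathbb F_b.$$

*Proof.* The digits are linear in $n$, so it suffices to find all their linear relations. By (2), a linear combination of them is $\langle n,g\rangle$ with
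$$g=B+\sum_{j\in J}A_j/p_j^q.$$
Here $B$ is a sum of proper fractions with denominators $p_j^L$. Each $A_j$ is the coefficient of $x_{j,eq}$ plus a proper fraction with denominator $p_j^L$. By uniqueness of partial fractions, $B$ and the $A_j$ determine the combination. It vanishes for all $n<N$ exactly when $\deg g\le-Rq$.

The Frobenius identity gives
$$g=B+\sum_{i\ge e}X^{-iq}B_i,\qquad B_i=\sum_{j\in J}a_{ji}A_j.$$
The functions $B$ and $B_i$ lie in a finite set independent of $q$. For large $q$, the nonzero ones have degree in $(-q,0]$, so the nonzero terms above have distinct degrees. Thus $\deg g\le-Rq$ exactly when $B=0$ and $B_i=0$ for all $i<R$.

By minimality of $J$, the latter equations say that $A_j=c_jA$ for one rational function $A$. Its denominator divides $p_j^L$ for two distinct $j$, and $\deg A\le0$. Hence $A$ is constant. ∎

**Theorem 3.** *Let $f_\theta=\mathbb 1\{\sum_{j\in J}c_jx_j\le\theta\}$. For almost every $\theta\in(0,\sum_{j\in J}c_j)$,*
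$$\limsup_{N\to\infty}N^{e/(e+M-1)}\,|I_N(f_\theta)-I(f_\theta)|>0,$$
*even when $N$ is restricted to powers of $b$. In particular:*

1. *For the Faure sequence, the exponent is $1/s$, so the upper bound $\mathcal O(N^{-1/s})$ is attained. If $s=b$, the integrand can be taken to be $\mathbb 1\{x_1+\dots+x_s\le\theta\}$.*
2. *For the Sobol' sequence, all $c_j=1$, and $e$ can be chosen so that the exponent is $O((\log s)^2/s)$.*

*Proof.* Let $q\to\infty$ through powers of $b$. Put $N=b^{Rq-1}$ and $\lambda=b^{eq-1}\asymp N^{e/R}$. Let $\boldsymbol x$ be a random point among the first $N$, and put $Z=\sum_{j\in J}c_jx_j$. Let $\varrho$ be the density of the same sum under Lebesgue measure. It is continuous, and positive on $(0,\sum c_j)$.

By Lemma 7, $(x_j)_{j\in J}$ and $(\{\lambda x_j\})_{j\in J}$ converge jointly in law to independent vectors. The first is uniform on the cube. The second is uniform on $\{\boldsymbol y:\sum c_j\lfloor by_j\rfloor\equiv0\bmod b\}$. So, for every interval $P$,
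$$\mathbb P(Z\in P)\to\int_P\varrho,\qquad\mathbb E[\mathbb 1_P(Z)\,\mathrm e(\lambda Z)]\to\zeta\int_P\varrho,$$
where $\zeta=\prod_{j\in J}\int_0^1\mathrm e(c_ju/b)\,du\ne0$. Define
$$h_q(\theta)=2\lambda\,\mathbb P\big(\theta<Z\le\theta+1/(2\lambda)\big)\ge0.$$
Fubini's theorem and the two limits give
$$\int_Ph_q\to\int_P\varrho,\qquad\int_Ph_q(\theta)\,\mathrm e(\lambda\theta)\,d\theta\to\frac{2\zeta}{\pi\mathrm i}\int_P\varrho.\tag{8}$$

Suppose that $\lambda(I_N-I)(f_\theta)\to0$ on a subset of $(0,\sum c_j)$ of positive measure. By Egorov's theorem, the convergence is uniform on a set $\Theta$ of positive measure. Given $\eta>0$, choose a short interval $P$ about a density point of $\Theta$ such that $|P\setminus\Theta|\le\eta|P|$ and $0<\max_P\varrho\le2\min_P\varrho$.

Whenever $\theta$ and $\theta+1/(2\lambda)$ both lie in $\Theta$, we have $h_q(\theta)=\varrho(\theta)+o(1)$ uniformly. The other $\theta\in P$ form a set $F_q$ of measure at most $2\eta|P|+o(1)$. The first limit in (8) gives $\int_{F_q}h_q=\int_{F_q}\varrho+o(1)$. Since $h_q\ge0$,
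$$\int_P|h_q-\varrho|\le2\int_{F_q}\varrho+o(1)\le8\eta\int_P\varrho+o(1).$$
The second limit in (8) and the Riemann–Lebesgue lemma now force $2|\zeta|/\pi\le8\eta$. This is false for small $\eta$, which proves the main assertion.

For the Faure sequence, $e=1$ and $M=s$. Any $s-1$ of the vectors $(a_{ji})_i$ form a Vandermonde matrix, so $J=\{1,\dots,s\}$. If $s=b$, then $\sum_j1/p_j=-1/(X^b-X)$ has degree $-R$, so we may take all $c_j=1$.

For the Sobol' sequence, the number of primitive polynomials grows exponentially with the degree. Hence all $e_j=O(\log s)$, and some degree occurs $M\ge cs/\log s$ times, with $c>0$ absolute. ∎

### 4.2. Boundary singularities

Owen [16] showed that the deterministic error under Assumption 1 depends on how closely the points approach the corners of the cube. For the Sobol' sequence, a bound is known at the origin [7, 16]. Hartinger, Kainhofer and Ziegler [7] treated all corners for the Halton sequence, and found that Faure points come closer to some corners than to the origin. The next lemma covers all corners for the Sobol' sequence. Its sharpness example is of their type.

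**Lemma 8.** *The Sobol' sequence satisfies $\prod_j\phi(x_{n,j})\gtrsim n^{-2}$ for $n\ge1$, where $x_{n,j}$ is the $j$-th coordinate of $\boldsymbol x_n$. For infinitely many $n$, $\phi(x_{n,1})\phi(x_{n,2})<n^{-2}$.*

*Proof.* Let $k_j\ge0$ be maximal such that the first $k_je_j$ digits of $x_{n,j}$ are all equal. It is finite, since the expansion is finite and nonzero. Then $\phi(x_{n,j})\gtrsim2^{-k_je_j}$, and we must show that $\sum_jk_je_j\le2\deg n+\mathcal O(1)$.

Equality of successive blocks of digits gives
$$\langle(1+p_j)n,\ y_{j,i}/p_j^k\rangle=0,\qquad2\le k\le k_j.$$
Let $r_j$ be the remainder of $n$ modulo $p_j$. For $k\ge2$, we have $\langle r_j,y_{j,i}/p_j^k\rangle=0$ by degree. The polynomial $(1+p_j)n-r_j$ is divisible by $p_j$, which covers $k=1$. It therefore annihilates every fraction with denominator $p_j^{k_j}$, so it is divisible by $p_j^{k_j}$. With $F=\prod_j(1+p_j)$, we obtain polynomials $z_j$ such that
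$$p_j^{k_j}\mid Fn-z_j,\qquad\deg z_j<\deg F.$$

Fix a power $q\ge\deg F$ of 2. By the Frobenius identity, every polynomial has a unique expansion $\sum_{r<q}X^ru_r^q$ with polynomial components $u_r$. Let $u_r$ be the components of $Fn$. Those of $z_j$ lie in $\{0,1\}$.

Divisibility by $(p_j^{\lfloor k_j/q\rfloor})^q$ passes to the components. Hence $p_j^{\lfloor k_j/q\rfloor}$ divides $u_r(u_r+1)$ for all $j$ and $r$. Apart from finitely many $n$, some $u_r$ is nonconstant, and then
$$q\sum_je_j\lfloor k_j/q\rfloor\le2q\deg u_r\le2\deg n+2\deg F.$$
This proves the first claim.

For the second, take $n=2^m-1$ with $m$ a power of 2. Then $n(X)=(X+1)^{m-1}$, and (2) gives $x_{n,1}=1-2^{-m}$ and $x_{n,2}=2^{-m}$. ∎

**Theorem 4.** *Under Assumption 1, the Sobol' points $\boldsymbol x_1,\dots,\boldsymbol x_N$, $N\ge2$, satisfy*
$$|I_N(f)-I(f)|\lesssim N^{-1+2A}(\log N)^{2s-1}.$$
*For $f=(\phi(x_1)\phi(x_2))^{-A}$, we have $\limsup_NN^{1-2A}|I_N(f)-I(f)|>0$. In particular, the rule converges for all integrands in Assumption 1 if and only if $A<1/2$.*

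*Proof.* The upper bound follows Owen's argument [16]. Partition the open cube into dyadic boxes on which $\phi(x_j)\asymp2^{-\ell_j}$. There are $\lesssim k^{s-1}$ boxes with $\sum_j\ell_j=k$. The product of $f$ with the indicator of such a box has Hardy–Krause variation $\lesssim2^{Ak}$ and $L^1$ norm $\lesssim2^{-(1-A)k}$.

By Lemma 8, boxes with $2^k>CN^2$ contain no point, for a suitable $C$. Their total contribution is $\lesssim N^{-2+2A}(\log N)^{s-1}$. On the other boxes, apply the Koksma–Hlawka inequality with the star discrepancy bound $\mathcal O((\log N)^s/N)$ [3]. Summing gives the upper bound.

For the lower bound, let $N$ be one of the indices in the second part of Lemma 8. Then
$$N(I_N-I)(f)-(N-1)(I_{N-1}-I)(f)=f(\boldsymbol x_N)-I(f)\ge N^{2A}-I(f),$$
so the error is $\gtrsim N^{-1+2A}$ at $N$ or at $N-1$. ∎

## 5. Examples

The following rates are consequences of the theorems, not numerical fits.

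In Example 1, take the Faure sequence with $s=b=5$ and the integrand $\mathbb 1\{x_1+\dots+x_5\le\theta\}$. The heuristic rate is $N^{-3/5}$. By Theorem 3, the exact rate is $N^{-1/5}$ for almost every $\theta\in(0,5)$.

In Example 2, take the Sobol' sequence. Its first 37 coordinates include 18 polynomials of degree 7. So, for a suitable sum of coordinates and almost every threshold in its range, the error is $\gtrsim N^{-7/24}$ infinitely often. The first 101 coordinates include 48 polynomials of degree 9, which gives $N^{-9/56}$.

In Example 3, take $\exp(M\|\Phi^{-1}(\boldsymbol x)\|_2^2)$, the unbounded factor used in the experiments of [9], where $\Phi$ is the normal distribution function and $0<M<1/4$. It satisfies Assumption 1 with $A=2M+\epsilon$, and it is at least $n^{4M-o(1)}$ at the special points of Lemma 8. For $M=0.2$, the proof of Theorem 4 gives the sharp exponent $0.2$ for the unscrambled Sobol' sequence. After scrambling, the root mean square error is $\mathcal O(N^{-0.6+\epsilon})$.

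## 6. Conclusions

The best worst-case exponent that digital nets in base 2 can attain on half-spaces has order $1/\log s$, and linear scrambling attains this order. Nested scrambling attains the optimal exponent $1/2+1/(2s)$. The two randomizations therefore differ by a power of $N$ when one point set must serve a whole family of integrands, although their variances agree. For the unscrambled Sobol' and Faure sequences, slow convergence already occurs for fixed elementary integrands.

These results are asymptotic in $N$, with constants that depend on $s$. The lower bounds of Section 4 are proved along sparse sample sizes, and Theorem 3 does not cover any prescribed threshold. We have not determined the leading constant for the best net in base 2: Theorems 1 and 2 place it between $\log(\pi/2)$ and $\log4$. The exact exponent of linear scrambling in a fixed dimension also remains open.

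## Appendix A. Proof of Proposition 1

Let $b_j$ be the $j$-th prime. For large $K$, let $\ell_j$ be minimal with $b_j^{\ell_j}\ge K$. Put $B=\prod_jb_j^{\ell_j}$ and $a=\sum_j\ell_j$. The first $\ell_j$ digits of the $j$-th coordinate of the $n$-th Halton point are the digits of $n\bmod b_j^{\ell_j}$. By the Chinese remainder theorem, there are $\alpha_{ji}\in[0,1)$ such that, for every $n$, the digits of that point satisfy
$$\prod_j\prod_{i\le\ell_j}\mathrm e(\alpha_{ji}x_{ji})=\mathrm e(n/B).$$
Define
$$T(\boldsymbol x)=\prod_j\prod_{i\le\ell_j}g_{-b_j\alpha_{ji}}(b_j^{i-1}x_j)\,g_{\alpha_{ji}}(b_j^ix_j).$$
Its phase is $\prod\mathrm e(\alpha_{ji}x_{ji})$, and its modulus is a product of $2a$ squared sines. By (3), $\sum_{\boldsymbol k}\|\boldsymbol k\|_1|\widehat T(\boldsymbol k)|\lesssim KG^a$, with $G$ absolute.

Choose $n$ uniformly from $[0,B/6)$. In each coordinate $j$ of the $n$-th point, replace the digits beyond position $\lfloor\log_{b_j}B\rfloor$ by uniform digits, and call the result $\boldsymbol Y_0$. Define $\boldsymbol Y_1$ in the same way from $n\in[B/2,2B/3)$.

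All coordinates of these vectors have density at most 8. Since $\log\sin^2\le0$, Jensen's inequality gives $\mathbb E|T(\boldsymbol Y_i)|\ge4^{-16a}$. The real part of $\mathrm e(n/B)$ is at least $1/2$ on the first block and at most $-1/2$ on the second. Hence
$$|\mathbb ET(\boldsymbol Y_0)-\mathbb ET(\boldsymbol Y_1)|\ge4^{-16a}.$$

Let $D$ be the largest of the $D_N$ with $N\in\{\lceil B/6\rceil,\lceil B/2\rceil,\lceil2B/3\rceil\}$. The digit replacement moves points by $\lesssim1/B\lesssim D$, and the constant Fourier term cancels in the difference. So (1) bounds the difference by $\lesssim KG^aD$.

Finally, $K\le B^{1/s}$ and
$$a\le s+\frac{\log B}s\sum_j\frac1{\log b_j}\le s+\frac{C\log B}{\log s}.$$
Thus $D\gtrsim B^{-C'/\log s}$, with $C'$ absolute. ∎

## Appendix B. Proof of Proposition 2

Let $f=\mathbb 1_H$. For $\boldsymbol\ell\in\{0,\dots,m\}^s$, let $\beta_{\boldsymbol\ell}$ be the part of the Walsh series of $f$ with $\mu(w_j)=\ell_j$ for all $j$, as in [3, 9]. If $0<\sum\ell_j\le m-t$, then $I_N(\beta_{\boldsymbol\ell})=0$. Assume $\sum\ell_j>m-t$.

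On each dyadic box $E$ with sides $2^{-\max(\ell_j-1,0)}$, we have
$$\beta_{\boldsymbol\ell}=\chi\cdot\frac1{|E|}\int_Ef\chi,\qquad\chi=\prod_{j:\ell_j>0}(-1)^{x_{j\ell_j}}.$$
Choose $j$ with $\ell_j$ largest, and pair the points of $E$ that differ only in digit $\ell_j$ of coordinate $j$. Their contributions cancel outside the slab
$$\Sigma=\{|\boldsymbol\nu\cdot\boldsymbol x-\theta|\le2^{-\ell_j}\},$$
whose width is $\lesssim N^{-1/s}$. Therefore, for $\boldsymbol x\in E$,
$$\beta_{\boldsymbol\ell}(\boldsymbol x)^2\le|\beta_{\boldsymbol\ell}(\boldsymbol x)|\le\frac1{|E|}\int_{E-E}\mathbb 1_\Sigma(\boldsymbol x+\boldsymbol z)\,d\boldsymbol z.$$
The set $E-E$ is the same for all these boxes and has volume $2^s|E|$. By cell counting, every translate of $\Sigma$ contains $\lesssim N^{1-1/s}$ points of the scrambled net. Hence $\sum_n\beta_{\boldsymbol\ell}(\boldsymbol x_n)^2\lesssim N^{1-1/s}$ almost surely.

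Condition on all scrambling bits except those that act on digit $\ell_j$ of coordinate $j$, for each $j$. Then $NI_N(\beta_{\boldsymbol\ell})$ is a multilinear polynomial of degree at most $s$ in independent signs. Distinct boxes give distinct monomials, and each box contains at most $2^{t+s}$ points. Its conditional second moment is therefore $\lesssim N^{1-1/s}$.

Such a polynomial $P$ satisfies $\|P\|_p\le(p-1)^{s/2}\|P\|_2$ for $p\ge2$ [14, Theorem 9.21]. Let $f^{(m)}=\sum_{\boldsymbol\ell}\beta_{\boldsymbol\ell}$, which is the average of $f$ over dyadic cubes of side $1/N$. Summing over $\boldsymbol\ell\ne0$ gives
$$\|I_N(f^{(m)})-I(f)\|_p\lesssim(m+1)^sN^{-1/2-1/(2s)}.$$

Round $\boldsymbol\nu$ and $\theta$ to multiples of $1/N$, and move $\theta$ by $\mathcal O(1/N)$ in either direction. Every $\mathbb 1_H$ then lies between two functions $f^{(m)}$ from a fixed list of $\lesssim N^{s+1}$ functions, and the integrals of these two differ by $\lesssim1/N$. Thus
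$$\mathbb ED_N\lesssim N^{-1}+N^{(s+1)/p}(m+1)^sN^{-1/2-1/(2s)}.$$
Taking $p$ large completes the proof. ∎
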